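\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\large THE REALIZATION PROBLEM FOR THE MONODROMY OF IDEALS AND HYPERSURFACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local monodromy of a polynomial or an ideal obeys two classical restrictions: its eigenvalues are roots of unity, and its first iterates have Lefschetz number zero. We study whether there are any others.

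First we show that every finite simplicial complex with an automorphism without fixed points is, up to homotopy, the Milnor fibre with monodromy of an ideal supported at one point. Then we determine all rational functions that are the monodromy zeta function of an ideal of given order at least two, or of a hypersurface singularity of given multiplicity. Exactly one further restriction appears, and it concerns double points of hypersurfaces.
\end{abstract}

\begin{center}
\footnotesize{\emph{2020 Mathematics Subject Classification.} 32S40, 32S55, 14B05, 57S17.}
\end{center}

\section{Introduction}

To a point of a complex hypersurface one associates its Milnor fibre and its monodromy. Verdier's specialization functor \cite{Verdier} extends the monodromy to arbitrary ideals, and in this form it governs their Bernstein-Sato polynomials \cite{BMS}, their spectrum \cite{DMS} and their monodromy conjecture \cite{VPV}. There are many ways to compute the monodromy of a given singularity. Much less is known about the inverse problem: which monodromies occur?

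In this paper we solve this problem on the level of zeta functions, both for hypersurfaces and for ideals. For ideals we go further, and prescribe the individual cohomology groups and even the homotopy type of the fibre.

\vspace{\baselineskip}

Let us be more precise. For a self-map $h$ of a space $F$ with finite-dimensional cohomology we write $\Lambda(h)$ for the Lefschetz number, and we put
$$\zeta(t):=\prod_{j\geq0}\det\big(1-t\,h^*\,|\,H^j(F,\Q)\big)^{(-1)^j}.$$
When all eigenvalues are roots of unity, there are unique integers $a_k$, almost all zero, such that
\begin{equation}\label{exponents}
\zeta(t)=\prod_{k\geq1}(1-t^k)^{a_k},\qquad\text{or equivalently}\qquad \Lambda(h^k)=\sum_{d\mid k}d\,a_d\ \text{ for all }k\geq1 .
\end{equation}
The monodromy $h$ of a hypersurface singularity of multiplicity $m$ has the following properties.

\begin{description}
\item{\underline{Restriction 1.}} \emph{(Monodromy Theorem.)} All eigenvalues of $h^*$ are roots of unity.
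\item{\underline{Restriction 2.}} \emph{(A'Campo, Deligne \cite{AC1}, \cite{AC2}.)} We have $\Lambda(h^k)=0$ for $0<k<m$.
\end{description}
For $k=1$ there is a geometric reason, found by L\^e \cite{Le1} and extended to singular ambient spaces by Tib\u{a}r \cite{Tibar}: the monodromy can be chosen without fixed points. Both restrictions hold also for an ideal, with $m$ its order.

\vspace{\baselineskip}

The closest realization result that we know is due to Fern\'andez de Bobadilla \cite{FdB}. Using functions $\sum y_if_i(x)$, he showed that the local complement of any analytic set is homotopy equivalent to a Milnor fibre. The monodromy of these examples is trivial. In the same spirit Kapovich and Koll\'ar \cite{KK} realized every finitely presented group as the fundamental group of a link. As far as we know, no converse to the two restrictions was available, even for zeta functions.

\vspace{\baselineskip}

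We prove three such converses, for every $m\geq2$.
\begin{enumerate}
\item Let $T$ be an automorphism of a nonempty finite simplicial complex $K$, such that $T,\dots,T^{m-1}$ have no fixed points. Then $(K,T)$ is homotopy equivalent to a Milnor fibre with monodromy of an ideal of order $m$, supported at the origin (Theorem \ref{homotopy}).
\item For connected fibres with first Betti number zero, Restrictions 1 and 2 are the only conditions on the characteristic polynomials of the monodromy of an ideal, in all degrees simultaneously (Theorem \ref{charpol}).
\item The monodromy zeta functions of ideals of order $m$ are precisely the finite products $\prod_{k\geq m}(1-t^k)^{a_k}$ with $a_k\in\Z$. The same holds for hypersurfaces of multiplicity $m\geq3$. For hypersurfaces of multiplicity two one must add the condition $a_2\in\{0,1\}$ (Theorem \ref{zeta}).
\end{enumerate}
Throughout, the number of variables is not fixed. All monodromies that we construct act with finite order on cohomology, so we do not address the question which Jordan blocks occur. We also do not know whether the hypothesis on the first Betti number in the second statement can be dropped.

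\vspace{\baselineskip}

The paper is organized as follows. In \S 2 we describe the monodromy of an ideal through its blow-up and derive the two restrictions. The main construction is in \S 3. There we encode $(K,T)$ in one polynomial on a union of coordinate subspaces, and we compare this singular model with a neighbourhood of a point in a blow-up. We treat characteristic polynomials in \S 4 and zeta functions in \S 5, and \S 6 contains examples.

\section{The Milnor fibre of an ideal}

Let $\m\subset\C[x_1,\dots,x_n]$ be the maximal ideal of the origin and $\I\subset\m$ a nonzero ideal. The \emph{order} of $\I$ is the largest $m$ with $\I\subset\m^m$. Let $\pi:B\to\C^n$ be the blow-up of $\I$, take $e\in\pi^{-1}(0)$, and choose $g\in\I$ generating $\I\mathcal{O}_{B,e}$.

The germ $g:(B,e)\to(\C,0)$ has a Milnor fibration \cite{Le2}. We call its fibre $F_{\I,e}$ the \emph{Milnor fibre of $\I$ at $e$}. We denote the monodromy by $h$ and its zeta function by $\zeta_{\I,e}$. For a principal ideal these are the classical notions. In general $H^*(F_{\I,e},\C)$ is the stalk of Verdier's specialization of the constant sheaf at a point of the punctured normal cone above $e$, and $h^*$ is the inverse of Verdier's monodromy; see \cite{Verdier} and \cite[\S 2, \S 3]{VPV}. Passing to the inverse does not affect any of our statements.

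\vspace{\baselineskip}

We will use the following description; see \cite{Le2} and \cite{CSS}. Let $N$ be a sufficiently small open ball around $e$ in $B$, with respect to a local embedding, and put $N^*:=N\setminus\{g=0\}$. An inclusion between two such sets $N^*$ is a homotopy equivalence, and $g/|g|:N^*\to S^1$ is a fibration equivalent to the Milnor fibration. So, up to homotopy, $(F_{\I,e},h)$ is the infinite cyclic cover of $N^*$ defined by $g$, with its deck transformation.

Since $\pi$ is an isomorphism where $g\neq0$, we can view $N^*$ inside $\C^n$. Write $\|x\|:=\max_i|x_i|$. Suppose that $\I=(g,f_1,\dots,f_s)$, so that $B\subset\C^n\times\mathbb{P}^s$, and consider for $\eta,\delta>0$ the sets
\begin{equation}\label{nbhd}
U(\eta,\delta):=\{x\in\C^n \mid \|x\|<\eta,\ \ |f_i(x)|<\delta|g(x)|\ \text{ for all }i\}.
\end{equation}
The point $e=(0,[1:0:\dots:0])$ lies on $B$ if and only if all these sets are nonempty. In that case they are the intersections of $\{g\neq0\}$ with a fundamental system of neighbourhoods of $e$.

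\vspace{\baselineskip}

The next formula was proved by A'Campo \cite{AC2} for one function, and by Van Proeyen and Veys \cite[Theorem 3.2]{VPV} for ideals.

\begin{theorem}\label{formula}
Let $\psi:\tilde X\to\C^n$ be a principalization of $\I$, and write $\psi=\pi\circ\varphi$. Let $\sum_jN_jE_j$ be the divisor of $\psi^*\I$ and $E_j^\circ:=E_j\setminus\bigcup_{i\neq j}E_i$. Then
$$\zeta_{\I,e}(t)=\prod_j(1-t^{N_j})^{\chi(E_j^\circ\cap\varphi^{-1}(e))}.$$
\end{theorem}

\begin{corollary}\label{necessary}
If $\I$ has order $m$, then the monodromy at every $e\in\pi^{-1}(0)$ satisfies Restrictions 1 and 2.
\end{corollary}

\begin{proof}
Restriction 1 is the Monodromy Theorem for the germ $g$ on $(B,e)$; see \cite{Le3}. For Restriction 2 we choose $\psi$ factorizing through the blow-up of the origin. Then $\psi^{-1}(0)$ is a union of components $E_j$. If $E_j^\circ$ meets $\varphi^{-1}(e)$, then $E_j$ must be one of these components, and so $N_j\geq m$. Hence $a_k=0$ for $k<m$ in (\ref{exponents}).
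\end{proof}

\section{The homotopy type of the Milnor fibre}

\begin{theorem}\label{homotopy}
Let $m\geq2$. Let $K$ be a nonempty finite simplicial complex and $T$ a simplicial automorphism of $K$, such that $T,\dots,T^{m-1}$ have no fixed points on the space $K$. Then there exist $n$, an ideal $\I\subset\C[x_1,\dots,x_n]$ of order $m$ whose support is the origin, a point $e\in\pi^{-1}(0)$, and a homotopy equivalence $K\to F_{\I,e}$ under which $T$ corresponds to $h$ up to homotopy.
\end{theorem}

\begin{remark}
The ideal is explicit. It is generated by monomials and one further polynomial.
\end{remark}

We first construct this polynomial. We replace $K$ by an invariant triangulation of $K\times[0,1]$, and then by its barycentric subdivision. After this $K$ has positive dimension, and distinct faces of one simplex lie in distinct $T$-orbits.

Let $Q$ be the set of $T$-orbits of simplices. We write $q'\leq q$ if a member of $q'$ is a face of a member of $q$. Every member of $q$ then has exactly one face in $q'$, and this defines a $T$-equivariant map $p_{q'q}:q\to q'$. The relation $\leq$ is a partial order. It has incomparable elements, for instance the orbits of the two ends of an edge.

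Let $d_q$ be the cardinality of the orbit $q$. Looking at barycentres we see that $d_q\geq m$. We identify $q$ with the set of $d_q$-th roots of unity, in such a way that $T$ acts as multiplication by $e^{2\pi i/d_q}$. For $q'\leq q$ we have $d_{q'}\mid d_q$, and $p_{q'q}(z)=c\,z^{d_q/d_{q'}}$ for some $d_{q'}$-th root of unity $c$. We extend $p_{q'q}$ to $\C$ by the same formula. Then
\begin{equation}\label{cocycle}
p_{q''q'}\circ p_{q'q}=p_{q''q}\qquad\text{and}\qquad p_{q'q}(z)^{d_{q'}}=z^{d_q}.
\end{equation}

We work on $\C^Q$, with coordinates $x_q$. For a chain $\sigma\subset Q$ let $\C^\sigma$ be the coordinate subspace where $x_q=0$ for all $q\notin\sigma$, and put $Z:=\bigcup_\sigma\C^\sigma$. So $Z$ is defined by the equations $x_ux_v=0$, with $u$ and $v$ incomparable. For $\sigma=\{q_0<\dots<q_k\}$ we define polynomials on $\C^\sigma$ by
$$y_k:=x_{q_k},\qquad y_i:=x_{q_i}+p_{q_iq_{i+1}}(y_{i+1})\quad(0\leq i<k),$$
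$$\ell_\sigma:=y_0,\qquad g_\sigma:=\ell_\sigma^{\,d_{q_0}}.$$
By (\ref{cocycle}), putting $x_{q_i}=0$ in $g_\sigma$ gives $g_{\sigma\setminus\{q_i\}}$. Hence there is a unique polynomial $g$ on $\C^Q$ that restricts to $g_\sigma$ on each $\C^\sigma$ and all of whose monomials are supported on chains.

Give $x_q$ the weight $1/d_q$. Then $g$ is weighted homogeneous of degree $1$, and in particular $g\in\m^m$. So the map $g:Z\setminus\{g=0\}\to\C^*$ is a fibration, with fibre and monodromy
$$V:=Z\cap\{g=1\},\qquad h_V\big((x_q)_q\big):=(e^{2\pi i/d_q}x_q)_q .$$

\begin{lemma}\label{model}
There is a homotopy equivalence $\Phi:K\to V$ with $\Phi\circ T=h_V\circ\Phi$.
\end{lemma}

\begin{proof}
A simplex of the barycentric subdivision of $K$ is a flag $s_0\subset\dots\subset s_k$. The orbits $q_i$ of the $s_i$ form a chain $\sigma$, and we view $s_i$ as a root of unity. We send the point with barycentric coordinates $(t_0,\dots,t_k)$ to the point of $\C^\sigma$ given by
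$$x_{q_i}=s_i\Big((t_i+\dots+t_k)^{1/d_{q_i}}-(t_{i+1}+\dots+t_k)^{1/d_{q_i}}\Big).$$
These formulas agree on common faces and are equivariant. Since $p_{q_iq_{i+1}}(s_{i+1})=s_i$, descending induction gives $y_i=s_i(t_i+\dots+t_k)^{1/d_{q_i}}$. So $\ell_\sigma=s_0$ and $g=1$ at the image point. This defines $\Phi$.

Fix a chain $\sigma$ with smallest element $q_0$. Put $V_\sigma:=V\cap\C^\sigma$, and let $K_\sigma$ be the subcomplex of flags whose orbits all belong to $\sigma$. Every vertex of $K_\sigma$ is a simplex of $K$ with a unique face in $q_0$. Hence $K_\sigma$ is a disjoint union of cones, one with apex $s$ for each $s\in q_0$. On the other hand $V_\sigma$ is the disjoint union of the sets $\{\ell_\sigma=s\}$, $s\in q_0$. Each of them is an affine space, because the equation can be solved for $x_{q_0}$. So $\Phi:K_\sigma\to V_\sigma$ is a homotopy equivalence.

We have $K_\sigma\cap K_\tau=K_{\sigma\cap\tau}$ and $V_\sigma\cap V_\tau=V_{\sigma\cap\tau}$, both empty when $\sigma\cap\tau$ is empty. Moreover $V$ has a triangulation in which all $V_\sigma$ are subcomplexes. The gluing lemma for homotopy equivalences now gives the result.
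\end{proof}

Next we study $g$ near $Z$. With $u,v$ running over the incomparable pairs of $Q$, we put
$$\kappa(x):=\max_{u,v}|x_ux_v|,\qquad \rho(x):=\max_{u,v}\min(|x_u|,|x_v|),\qquad \theta(x):=\kappa(x)\|x\|^{m-2}.$$
Note that $\rho^2\leq\kappa$. For $s\in[0,1]$ let $r_s(x)$ be the point obtained from $x$ by replacing the modulus of each coordinate $x_q$ by $\max(0,|x_q|-s\rho(x))$, without changing its argument. This is a deformation retraction of $\C^Q$ onto $Z$, and it does not increase $\|x\|$ or $\theta(x)$.

\begin{lemma}\label{estimate}
There is a $\delta_0>0$ with the following property. If $\|x\|\leq1$ and $\theta(x)<\delta_0|g(x)|$, then $|g(r_s(x))|\geq\frac12|g(x)|$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
We write $C$ for constants independent of $x$ and $s$. Put $R:=\|x\|$ and $z:=r_1(x)$, and abbreviate $\kappa(x),\rho(x),\theta(x)$ to $\kappa,\rho,\theta$. On the polydisc of radius $R$ we have the following bounds.
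\begin{enumerate}
\item[(a)] The second derivatives of $g$ are at most $CR^{m-2}$, since $g\in\m^m$.
\item[(b)] On $\C^\sigma$ we have $|\partial_qg|\leq CR^{(m-2)/2}|g|^{1/2}$ for $q\in\sigma$.
\item[(c)] On $\C^\sigma$ the function $|g|^{1/2}$ is Lipschitz with constant $CR^{(m-2)/2}$.
\end{enumerate}
For (b) and (c) we use that $g_\sigma=\ell_\sigma^d$ with $d\geq m\geq2$, that $|\ell_\sigma|\leq CR$, and that the derivatives of $\ell_\sigma$ are bounded.

Fix $q\in Q$. Let $z'$ be obtained from $z$ by replacing the coordinates incomparable with $q$ by zero. The support of $z$ is a chain, and so is the union of $\{q\}$ and the support of $z'$. We apply (a), then (b) at $z'$, and then (c) between $z'$ and $z$. This gives
$$|\partial_qg(z)|\leq C\big(R^{(m-2)/2}|g(z)|^{1/2}+R^{m-2}\|z-z'\|\big).$$
Now $|r_s(x)_q-z_q|\leq\min(\rho,|x_q|)$. Furthermore $\rho\leq\kappa^{1/2}$ and $|x_q|\,\|z-z'\|\leq\kappa$. Therefore
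$$|\partial_qg(z)|\,|r_s(x)_q-z_q|\leq C\big(\sqrt{\theta|g(z)|}+\theta\big).$$
In Taylor's formula at $z$ the remainder is at most $CR^{m-2}\rho^2\leq C\theta$, by (a). We conclude that
\begin{equation}\label{taylor}
|g(r_s(x))-g(z)|\leq C\big(\sqrt{\theta|g(z)|}+\theta\big)\qquad\text{for all }s\in[0,1].
\end{equation}

Suppose that $\theta<\delta_0|g(x)|$. For small $\delta_0$ the case $s=0$ of (\ref{taylor}) gives $|g(z)|\leq2|g(x)|$. Applying (\ref{taylor}) for $s$ and for $0$, we then find
$$|g(r_s(x))-g(x)|\leq2C\big(\sqrt{2\delta_0}+\delta_0\big)|g(x)|.$$
This is at most $\frac12|g(x)|$ when $\delta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
Choose an integer $L>\max_qd_q$ and put
\begin{equation}\label{ideal}
\I:=(g)+(x_ux_v\mid u,v\text{ incomparable})\cdot\m^{m-2}+\m^L .
\end{equation}
This ideal has order $m$ and is supported at the origin. As generators we take $g$, followed by the evident monomials of degrees $m$ and $L$. The sets (\ref{nbhd}) become
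$$U(\eta,\delta)=\{x \mid \|x\|<\eta,\ \ \theta(x)<\delta|g(x)|,\ \ \|x\|^L<\delta|g(x)|\}.$$
Put $Z(\eta,\delta):=Z\cap U(\eta,\delta)$ and $Z^*:=Z\setminus\{g=0\}$.

Let $\lambda>0$ act on $Z^*$ by $x_q\mapsto\lambda^{1/d_q}x_q$. This identifies $Z^*$ with $\mathbb{R}_{>0}\times(Z\cap\{|g|=1\})$. The function $\theta$ vanishes on $Z$. The functions $\|x\|$ and $\|x\|^L/|g(x)|$ increase strictly from $0$ to $\infty$ along each orbit, because $L>d_q$ for all $q$. So $Z(\eta,\delta)$ is given by an inequality $\lambda<\lambda_0$, with $\lambda_0$ a positive continuous function on $Z\cap\{|g|=1\}$. Hence the inclusion $Z(\eta,\delta)\subset Z^*$ is always a homotopy equivalence. In particular $U(\eta,\delta)$ is nonempty, and $e:=(0,[1:0:\dots:0])$ lies on $B$.

Choose small balls $N_1$, $N_2$ around $e$, and numbers $\eta,\eta'\leq1$ and $\delta,\delta'\leq\delta_0$, such that
$$U(\eta',\delta')\subset N_2^*\subset U(\eta,\delta)\subset U(\eta,2\delta)\subset N_1^* .$$
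By Lemma \ref{estimate} every $r_s$ maps $U(\eta,\delta)$ into $U(\eta,2\delta)$. So we obtain maps
$$Z(\eta',\delta')\xrightarrow{\ \alpha\ }N_2^*\xrightarrow{\ r_1\ }Z(\eta,2\delta)\xrightarrow{\ \beta\ }N_1^*,$$
where $\alpha$ and $\beta$ are inclusions. The composition $r_1\circ\alpha$ is an inclusion, and it is a homotopy equivalence by the previous paragraph. The composition $\beta\circ r_1$ is homotopic to the inclusion $N_2^*\subset N_1^*$, so it is a homotopy equivalence as well. Thus $r_1$ has both a right and a left homotopy inverse, and it follows that $\alpha$ is a homotopy equivalence.

The two homotopy equivalences $N_2^*\supset Z(\eta',\delta')\subset Z^*$ commute with $g$. They therefore induce homotopy equivalences of the infinite cyclic covers, commuting with the deck transformations. This identifies $(F_{\I,e},h)$ with $(V,h_V)$ up to homotopy, and Lemma \ref{model} finishes the proof.
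\end{proof}

\begin{remark}\label{cw}
Let $G=\langle T\rangle$ be a finite cyclic group. By equivariant simplicial approximation, every finite $G$-CW complex is $G$-homotopy equivalent to a finite simplicial $G$-complex. Such an equivalence preserves the absence of fixed points of $T^k$. So Theorem \ref{homotopy} applies to every nonempty finite $G$-CW complex whose orbits all have at least $m$ points.
\end{remark}

Below, \emph{attaching a free $j$-cell} means attaching $G\times D^j$ along an equivariant map.

\begin{corollary}\label{groups}
Fix $m\geq2$. For ideals of order $m$ supported at the origin we have the following.
\begin{enumerate}
\item Every finitely presented group is the fundamental group of some $F_{\I,e}$.
\item Let $j\geq2$. Every finitely generated abelian group $M$ with an automorphism of finite order is isomorphic to some $H_j(F_{\I,e},\Z)$ with its monodromy.
\end{enumerate}
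\end{corollary}

\begin{proof}
For the first part we take the product of a presentation complex and $S^3$, and let $T$ act on $S^3\subset\C^2$ as multiplication by $e^{2\pi i/m}$.

For the second part, let $G$ be a cyclic group of order at least $m$ whose generator acts on $M$ as the given automorphism. Attaching free cells to $G$, we obtain a finite $(j-1)$-connected complex of dimension $j$. We attach further free $j$-cells along locally constant maps. This adds a free $\Z[G]$-module to $H_j$, so we can arrange that there is an equivariant surjection $H_j\to M$. Its kernel is finitely generated and consists of spherical classes, so we can kill it with finitely many free $(j+1)$-cells.
\end{proof}

\section{The characteristic polynomials of monodromy}

For a monic polynomial $\Delta$ we denote by $s_k(\Delta)$ the sum of the $k$-th powers of its roots.

\begin{theorem}\label{charpol}
Let $m\geq2$ and $r\geq2$, and let $\Delta_2,\dots,\Delta_r\in\Q[t]$ be monic polynomials. The following are equivalent.
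\begin{enumerate}
\item There exist an ideal $\I$ of order $m$ and a point $e$ such that $F_{\I,e}$ is connected, $H^j(F_{\I,e},\Q)=0$ for $j=1$ and for $j>r$, and $h^*$ has characteristic polynomial $\Delta_j$ on $H^j(F_{\I,e},\Q)$ for $2\leq j\leq r$.
\item Every $\Delta_j$ is a product of cyclotomic polynomials, and
$$1+\sum_{j=2}^r(-1)^js_k(\Delta_j)=0\qquad\text{for }0<k<m.$$
\end{enumerate}
When these conditions hold, we can take $\I$ supported at the origin, $F_{\I,e}$ simply connected and $h^*$ of finite order.
\end{theorem}

The first statement implies the second by Corollary \ref{necessary}. For the converse we construct a suitable complex, using the method of attaching equivariant cells of Oliver \cite{Oliver}.

\begin{proof}
Assume the second statement. Let $G=\langle T\rangle$ be cyclic of order $D\geq m$, where $D$ is divisible by the orders of all roots of the $\Delta_j$. Let $M_j$ be the $\Q[G]$-module on which $T$ has characteristic polynomial $\Delta_j$.

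The permutation modules $\Q[\Z/d]$ with $d\mid D$ form a basis of the Grothendieck group of $\Q[G]$-modules. So we can write
\begin{equation}\label{virtual}
[\Q]+\sum_{j=2}^r(-1)^j[M_j]=\sum_{d\mid D}a_d\,[\Q[\Z/d]] .
\end{equation}
Taking the traces of $T,\dots,T^{m-1}$ shows that $a_d=0$ for $d<m$. For each divisor $d\geq m$ of $D$, choose a nonempty finite graph $\Gamma_d$, not necessarily connected, with $\chi(\Gamma_d)=a_d$. The $G$-complex $\coprod_d\Z/d\times\Gamma_d$ has equivariant Euler characteristic (\ref{virtual}), and its orbits have at least $m$ points. From now on we attach only free cells. This keeps the condition on the orbits, and it changes the equivariant Euler characteristic only by multiples of $[\Q[G]]$.

We construct, for $2\leq j\leq r+1$, a finite simply connected $G$-complex $K_j$ of dimension at most $j$ with these two properties:
\begin{enumerate}
\item[(a)] $H_i(K_j,\Q)\cong M_i$ for $2\leq i<j$;
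\item[(b)] the Hurewicz map $\pi_j(K_j)\otimes\Q\to H_j(K_j,\Q)$ is surjective.
\end{enumerate}
We obtain $K_2$ by attaching free $1$-cells and $2$-cells until the complex is simply connected. Then (b) holds by the Hurewicz theorem.

Suppose that $K_j$ is given, with $j\leq r$. We first attach free $j$-cells along locally constant maps. This preserves (a) and (b), and it lets us assume that $H_j(K_j,\Q)=M_j\oplus P$ for some $\Q[G]$-module $P$. Since $K_j$ is simply connected, $G$ acts on $\pi_j(K_j)$. By (b) and semisimplicity there is a submodule $S\subset\pi_j(K_j)\otimes\Q$ that maps isomorphically onto $P$. Choose elements of $\pi_j(K_j)$ that generate $S$ over $\Q[G]$, say $l$ of them. We attach $l$ free $(j+1)$-cells along these elements and call the result $K_{j+1}$.

Then $H_j(K_{j+1},\Q)\cong M_j$, and $H_{j+1}(K_{j+1},\Q)$ is the kernel of $\Q[G]^l\to P$. This is also the kernel of $\Q[G]^l\to S$. The relative Hurewicz theorem gives $\Q[G]^l=\pi_{j+1}(K_{j+1},K_j)\otimes\Q$. So the exact homotopy sequence shows that this kernel comes from $\pi_{j+1}(K_{j+1})\otimes\Q$, which proves (b) for $K_{j+1}$.

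Finally, compare the equivariant Euler characteristic of $K_{r+1}$ with (\ref{virtual}). We see that the class of $H_{r+1}(K_{r+1},\Q)$ is a multiple of $[\Q[G]]$, so this module is free. By (b) it has a basis of spherical classes. We attach free $(r+2)$-cells along such a basis; this kills $H_{r+1}$ and creates no $H_{r+2}$. The resulting complex is simply connected and has reduced rational homology $M_2,\dots,M_r$. Theorem \ref{homotopy} and Remark \ref{cw} provide the required ideal.
\end{proof}

\section{The zeta function of monodromy}

\begin{theorem}\label{zeta}
Let $m\geq2$, and let $\mathcal{Z}_m$ be the set of finite products $\prod_{k\geq m}(1-t^k)^{a_k}$ with $a_k\in\Z$.
\begin{enumerate}
\item The monodromy zeta functions of ideals of order $m$ are exactly the elements of $\mathcal{Z}_m$.
\item For $m\geq3$, the monodromy zeta functions of hypersurface singularities of multiplicity $m$ are exactly the elements of $\mathcal{Z}_m$.
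\item The monodromy zeta functions of hypersurface singularities of multiplicity $2$ are exactly the elements of $\mathcal{Z}_2$ with $a_2\in\{0,1\}$.
\end{enumerate}
In the first case the ideal can be taken supported at the origin. In the other two cases the singularity can be defined by a weighted homogeneous polynomial.
\end{theorem}

\begin{proof}
All these zeta functions lie in $\mathcal{Z}_m$, by Corollary \ref{necessary} and \cite{AC2}. Conversely, take $\zeta=\prod_{k=m}^N(1-t^k)^{a_k}$ with $N\geq m$. Let $K:=\coprod_{k=m}^N\Z/k\times\Gamma_k$, where $\Gamma_k$ is a nonempty finite graph with Euler characteristic $a_k$, and let $T$ act by translation on each $\Z/k$. The zeta function of $(K,T)$ is $\zeta$. So Theorem \ref{homotopy} proves the first part.

\vspace{\baselineskip}

Now let $m\geq3$, and let $Q$, $Z$, $g$, $V$ be the data associated in \S 3 to this complex. As in \cite{FdB} we introduce one new variable for each equation of $Z$. We put
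$$f:=g(x)+\sum_{u,v}w_{uv}\,x_ux_v^{m-2},$$
the sum running over the ordered pairs of incomparable elements of $Q$. This polynomial has multiplicity $m$. The monomials $x_ux_v^{m-2}$ have zero set $Z$, and their weights are at most $(m-1)/m$. So $f$ is weighted homogeneous of degree $1$ when we give $w_{uv}$ the positive weight $1-1/d_u-(m-2)/d_v$. Its Milnor fibre is $\{f=1\}$, and its monodromy $h_f$ multiplies each variable of weight $\omega$ by $e^{2\pi i\omega}$. Since $h_f$ has finite order, $\Lambda(h_f^k)$ is the Euler characteristic of the fixed locus $F_k$ of $h_f^k$ in $\{f=1\}$.

We project $F_k$ to the subspace $X_k\subset\C^Q$ where $x_q=0$ unless $d_q\mid k$. Take $x\in X_k$.
\begin{itemize}
\item If $x\notin Z$, then $x_ux_v\neq0$ for some incomparable $u,v$. Both $d_u$ and $d_v$ divide $k$, so the variable $w_{uv}$ is fixed by $h_f^k$. We can solve $f=1$ for this variable, and the fibre over $x$ is an affine space.
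\item If $x\in Z$, then the fibre over $x$ is an affine space when $g(x)=1$, and it is empty otherwise.
\end{itemize}
Scalar multiplication is a free $\C^*$-action on $X_k\setminus Z$, so this set has Euler characteristic zero. Moreover $V\cap X_k$ is the fixed locus of $h_V^k$. Using Lemma \ref{model} we obtain
$$\Lambda(h_f^k)=\chi(X_k\setminus Z)+\chi(V\cap X_k)=\Lambda(h_V^k)=\Lambda(T^k).$$
Hence $f$ has zeta function $\zeta$, which proves the second part.

\vspace{\baselineskip}

For the third part we use the Thom-Sebastiani theorem for arbitrary singularities \cite{Sakamoto}. It says that the Milnor fibre of $f+z^2$, with $z$ a new variable, is the join of the fibre of $f$ and two points, with the join of the two monodromies. So passing from $f$ to $f+z^2$ multiplies $1-\Lambda(h^k)$ by $(-1)^{k+1}$. Equivalently, it replaces $\zeta(t)$ by
$$(\Sigma\zeta)(t):=\frac{1-t^2}{\zeta(-t)} .$$
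Because $1+t^k=(1-t^{2k})/(1-t^k)$, the operation $\Sigma$ is an involution of $\mathcal{Z}_2$. It replaces $a_2$ by $1-a_2$.

By the splitting lemma, a germ of multiplicity two is analytically equivalent to $f'+z_1^2+\dots+z_c^2$ with $c\geq1$, where $f'$ is zero or has multiplicity at least three. The zeta function of $f'$ lies in $\mathcal{Z}_3$; for $f'=0$ the Milnor fibre is empty and the zeta function is $1$. Applying $\Sigma$ exactly $c$ times, we find $a_2\in\{0,1\}$.

Conversely, take $\zeta\in\mathcal{Z}_2$. If $a_2=0$, we realize $\zeta\in\mathcal{Z}_3$ by the second part and add two squares. If $a_2=1$, we realize $\Sigma\zeta\in\mathcal{Z}_3$ and add one square.
\end{proof}

The singularities in this proof are in general not isolated. For isolated singularities we can still prescribe any finite number of exponents. So their Lefschetz numbers of bounded index satisfy no further universal relations either.

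\begin{corollary}
Let $N\geq m\geq2$ and let $a_m,\dots,a_N$ be integers, with $a_2\in\{0,1\}$ if $m=2$. There is an isolated hypersurface singularity of multiplicity $m$ such that
$$\Lambda(h^k)=\sum_{d\mid k,\ d\geq m}d\,a_d\qquad\text{for }1\leq k\leq N.$$
\end{corollary}

\begin{proof}
Take $f$ as in Theorem \ref{zeta}. By Denef and Loeser \cite{DL}, $\Lambda(h^k)$ is the Euler characteristic of the space of $k$-jets $\gamma$ at the origin with $f(\gamma(t))\equiv t^k \bmod t^{k+1}$. So it depends only on $f$ modulo $\m^{k+1}$. We add to $f$ a general form of degree $N+1$. By Bertini's theorem the resulting singularity is isolated.
\end{proof}

\section{Some examples}

(1) Let $K$ be the complete bipartite graph on $\Z/2\sqcup\Z/3$, with $T$ acting by translation. Distinct faces of a simplex already lie in distinct orbits, so no subdivision is needed. There are two orbits of vertices and one orbit of edges, with variables $x$, $y$, $z$ of weights $\frac12$, $\frac13$, $\frac16$. Formula (\ref{ideal}) gives
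$$\I=\big((x+z^3)^2+(y+z^2)^3-z^6,\ xy\big)+\m^7\subset\C[x,y,z].$$
At $e$ the Milnor fibre is homotopy equivalent to $K$, and the monodromy has characteristic polynomial $t^2-t+1$ on $H^1$.

\vspace{\baselineskip}

(2) Take $\I=(x^2+y^2,xy)\subset\C[x,y]$, which contains $\m^3$. Here $K$ consists of two orbits of two points each, so $\zeta_{\I,e}(t)=(1-t^2)^2$. This agrees with Theorem \ref{formula}: blowing up the origin principalizes $\I$, the exceptional curve has multiplicity two, and it maps two-to-one to the exceptional curve of $B$. By Theorem \ref{zeta}, no hypersurface singularity in any dimension has this zeta function.

With two orbits of three points, the construction of \S 5 needs only one new variable and gives $f=x^3+y^3+wxy$. This is the cone over a nodal cubic, whose zeta function is indeed $(1-t^3)^2$.

\vspace{\baselineskip}

(3) On the lens space $S^3/\mu_p$, multiplication by $e^{2\pi i/(pm)}$ generates a free action of $\Z/m$. So this lens space is homotopy equivalent to a Milnor fibre of an ideal of order $m$, for all $p$ and all $m\geq2$. With the antipodal map, every sphere occurs for $m=2$. On the other hand, the real and the complex projective plane never occur for $m\geq2$, since each of their self-maps has nonzero Lefschetz number.

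\vspace{\baselineskip}

(4) Let $\Phi_d$ be the $d$-th cyclotomic polynomial and $\mu$ the M\"obius function, so that $s_1(\Phi_d)=\mu(d)$. Fix $j\geq2$. By Theorem \ref{charpol}, there is an ideal of order two with a Milnor fibre whose reduced rational cohomology is concentrated in degree $j$, with characteristic polynomial $\Phi_d$, if and only if $\mu(d)=(-1)^{j+1}$. For instance $\Phi_{2310}$ occurs in every even degree $j\geq2$. The Brieskorn singularity with exponents $2,3,5,7,11$ realizes it in degree four.

\end{document}
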